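\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cd}{\mathbb{C}^d}
\newcommand{\la}{\lambda}

\begin{document}

\title[Escape Rates of Polynomial Automorphisms]{Escape Rates of Polynomial Automorphisms in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial automorphism of $\Cd$ with dynamical degrees $\la_0,\dots,\la_d$. The escape rate of a point $z$ is the exponential growth rate of $\log\|f^n(z)\|$. When $d=2$ it is always $1$ or $\la_1$. Known cases in higher dimensions suggest that almost every point has escape rate $1$ or one of the ratios $\la_i/\la_{i-1}$. We show that this is false for every $d\geq4$: given any finite set of integers greater than $1$, there is an automorphism of $\C^4$ having each of them as its escape rate on a nonempty open set. We also show that such additional rates are always slow. For every polynomial automorphism of $\Cd$, and outside a set of Hausdorff dimension at most $2d-2$, either the escape rate exists and equals $\la_1$, or the upper escape rate is at most $\sqrt{\la_2}$. The bound $2d-2$ cannot be lowered.
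\end{abstract}


\maketitle

\section{Introduction}

Let $f$ be a dominant polynomial self-map of $\Cd$, $d\geq2$, and let $f^n$ denote its $n$th iterate. Set
$$u(z)=1+\log^+\|z\|,\qquad u_n=u\circ f^n.$$
The \emph{upper escape rate} of $z$ is $\overline\ell(z)=\limsup u_n(z)^{1/n}$. When the limit exists we write it as $\ell(z)$ and call it the \emph{escape rate}. The problem considered here is how these numbers are related to the dynamical degrees $\la_0=1,\la_1,\dots,\la_d$ of $f$, whose definition is recalled in Section \ref{Sec: N}.

For automorphisms of $\C^2$ the answer is classical. By Friedland and Milnor \cite{FM}, an automorphism with $\la_1>1$ is conjugate to a composition of H\'enon maps, and then each orbit is either bounded or has escape rate $\la_1$ (see \cite{BS}). Sibony treated the regular automorphisms of $\Cd$ in the same way \cite{Sib}. In general several rates can coexist, as a product of two H\'enon maps shows. Guedj and Sibony studied this for weakly regular automorphisms \cite{GS}, and Dinh and Sibony found a class of polynomial maps having at most $d$ rates other than $1$ \cite{DS04}. Without regularity assumptions, the best result known to us is due to Favre and Jonsson and is two-dimensional: if $d=2$ and $\la_2<\la_1$, then every point has $\ell(z)=\la_1$ or $\overline\ell(z)\leq\la_2$ \cite{FJ}. On thin sets the behavior can be complicated. Dinh, Dujardin and Sibony \cite{DDS} and Vigny \cite{Vig} give noninvertible maps of $\C^2$ whose escape rates fill an interval.

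The natural candidates for the rates of typical points are the ratios
$$\mu_i=\la_i/\la_{i-1},\qquad 1\leq i\leq d,$$
which Xie introduced as an algebraic counterpart of Lyapunov exponents \cite{Xie}. They give the right answer for H\'enon maps and their products. They also govern the arithmetic version of the problem, in which $u$ is replaced by a height. Song, Xie and Yang proved that along a Zariski dense orbit of an endomorphism of a projective variety, the height grows at one of the rates $\mu_i$ \cite{SXY}; see also \cite{MX} for rational maps. This leads to the following question, which we have not seen recorded as a formal conjecture.

\begin{quote}
Let $f$ be a polynomial automorphism of $\Cd$. Does almost every point have its escape rate in $\{1,\mu_1,\dots,\mu_d\}$? Is the number of rates that occur on open sets at least bounded in terms of $d$?
\end{quote}

Our main result answers both parts negatively for every $d\geq 4$. Any finite set of integers greater than $1$ can be realized by the escape rates of one automorphism of $\C^4$ on open sets (Theorem \ref{main theorem} and Corollary \ref{main corollary}). The top of the predicted picture does survive, with no hypothesis on the automorphism. Outside a set of Hausdorff dimension at most $2d-2$, an orbit with $\overline\ell(z)>\sqrt{\la_2}$ satisfies $u_{n+1}(z)/u_n(z)\to\la_1$ (Theorem \ref{gap theorem}). This gives a dichotomy of Favre--Jonsson type for automorphisms in all dimensions. The question above remains open for $d=3$.

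\subsection{Outline}
Section \ref{Sec: N} fixes notation and states the three facts from intersection theory that we use. Section \ref{Sec: P} shows that the divisors at infinity of two consecutive iterates are nearly proportional, and turns this into an inequality between functions on $\Cd$. The inequality degenerates near certain hypersurfaces. Section \ref{Sec: G} shows that few orbits come close to them, and deduces the dichotomy. Section \ref{Sec: E}, which is independent of Sections \ref{Sec: P} and \ref{Sec: G}, constructs the automorphisms with prescribed rates. The last section lists what is left open.

\section{Notation}
\label{Sec: N}

From now on $f$ is a polynomial automorphism of $\Cd$, and $q=\deg f$. Fix $m\geq0$. Resolving the singularities of the closure of a graph, we find a smooth projective variety $X$ which contains $\Cd$ as a Zariski open subset and on which $f^j:\Cd\to\mathbb P^d$ extends to a morphism for $j=0,m,m+1$. Let $L_j$ be the pullback of the hyperplane at infinity by this morphism, and write $L=L_0$. Each $L_j$ is an effective, nef and big divisor supported on $X\setminus\Cd$, and $L^d=1$. The degrees and dynamical degrees of $f$ are
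$$\deg_i(f^m)=L_m^i\cdot L^{d-i},\qquad \la_i=\lim_{m\to\infty}\deg_i(f^m)^{1/m}\geq1.$$
These numbers do not depend on $X$, the limits exist \cite{RS}, and $\deg_1$ is the usual degree. Since $f$ is invertible, $\la_d=1$.

If $g$ is a local equation of $L_j$, then $u_j+\log|g|$ is locally bounded. We use this in two ways. First, $u_{m+1}\leq qu_m+O(1)$, so that
\begin{equation}
\label{N: e1}
qL_m-L_{m+1}\ \text{ is effective.}
\end{equation}
Second, a nonzero section of an integral divisor $\sum c_jL_j$ is a nonzero polynomial $s$ on $\Cd$ satisfying
\begin{equation}
\label{N: e2}
\log|s|\leq\sum c_ju_j+O(1).
\end{equation}

Notice also that $u_{n+m}\leq\deg(f^m)u_n+C_m$ with $C_m$ independent of $n$ and $z$. Hence $\overline\ell(z)\leq\deg(f^m)^{1/m}$ for every $m\geq1$, and so
\begin{equation}
\label{N: e3}
\overline\ell(z)\leq\la_1\qquad\text{for all } z\in\Cd.
\end{equation}

The following theorem collects known results. Part (1) is the Hodge index theorem. Part (2) is the inequality of Siu type, also called the reverse Khovanskii--Teissier inequality, proved in \cite{Dang} and \cite{LX}. Part (3) is the duality theorem of \cite{BDPP}.

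\begin{theorem}
\label{N: facts}
Let $Y$ be a smooth complex projective variety of dimension $d\geq2$, and let $S=H_1\cdots H_{d-2}$ be a product of nef divisor classes.
\begin{enumerate}
\item The form $(A,B)\mapsto A\cdot B\cdot S$ on real divisor classes has at most one positive eigenvalue.
\item There is a constant $c_d$, depending only on $d$, such that for nef classes $A$, $B$ and $L$ with $L^d=1$,
$$A\cdot B\cdot S\leq c_d\,(A\cdot B\cdot L^{d-2})(L^2\cdot S).$$
\item A real divisor $D$ is pseudoeffective if $\pi^*D\cdot H_1\cdots H_{d-1}\geq0$ whenever $\pi:Y'\to Y$ is a birational morphism from a smooth projective variety and $H_1,\dots,H_{d-1}$ are ample on $Y'$.
\end{enumerate}
\end{theorem}

\section{Comparing Consecutive Iterates}
\label{Sec: P}

Put
$$r_m=\frac{\deg(f^{m+1})}{\deg(f^m)}.$$
We will show that $L_{m+1}-r_mL_m$ is bounded above and below by a multiple of $L$ of size $\deg_2(f^m)^{1/2}$. This is a form of the spectral gap found by Boucksom, Favre and Jonsson for surfaces \cite{BFJ} and by Dang and Favre in all dimensions \cite{DF}, and the use of the Hodge index theorem for this purpose is theirs. We give a direct proof of the version we need.

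\subsection{A Lemma from Linear Algebra}

\begin{lemma}
\label{P: l1}
Let $\langle\cdot,\cdot\rangle$ be a real symmetric bilinear form with at most one positive eigenvalue. Let $L$, $A$, $B$, $H$ be vectors with nonnegative squares such that
$$\langle L,L\rangle=\langle H,L\rangle=1,\qquad \alpha:=\langle A,L\rangle>0.$$
Set $t=\langle B,L\rangle/\alpha$. Then
$$\langle A,H\rangle\leq2\alpha\qquad\text{and}\qquad \langle B-tA,H\rangle^2\leq2t\langle A,B\rangle.$$
\end{lemma}

\begin{proof}
On $L^\perp$ the form is negative semidefinite, so $|v|=(-\langle v,v\rangle)^{1/2}$ is a seminorm there and the Cauchy--Schwarz inequality holds. The vectors $H-L$, $A-\alpha L$ and $B-tA$ lie in $L^\perp$, and
\begin{align*}
|H-L|^2&=1-\langle H,H\rangle\leq1,\\
|A-\alpha L|^2&=\alpha^2-\langle A,A\rangle\leq\alpha^2,\\
|B-tA|^2&=2t\langle A,B\rangle-\langle B,B\rangle-t^2\langle A,A\rangle\leq2t\langle A,B\rangle.
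\end{align*}
Both claims follow, because $\langle A,H\rangle=\alpha+\langle A-\alpha L,H-L\rangle$ and $\langle B-tA,H\rangle=\langle B-tA,H-L\rangle$.
\end{proof}

\subsection{Main Results of Section \ref{Sec: P}}

\begin{proposition}
\label{P: p1}
Let $\kappa_m=2^dq\,\bigl(2c_d\deg_2(f^m)\bigr)^{1/2}$. Then both of the divisors
$$\kappa_mL\pm(L_{m+1}-r_mL_m)$$
are pseudoeffective on $X$.
\end{proposition}

\begin{proof}
Let $X'\to X$ be a birational morphism from a smooth projective variety, and let $H_1,\dots,H_{d-1}$ be ample on $X'$. Denote the pullbacks of $L$, $L_m$, $L_{m+1}$ by $L$, $A$, $B$. For $0\leq i\leq d-1$ set
$$\gamma_i=L^{d-1-i}H_1\cdots H_i,\qquad \alpha_i=\frac{A\cdot\gamma_i}{L\cdot\gamma_i},\qquad \beta_i=\frac{B\cdot\gamma_i}{L\cdot\gamma_i},$$
and $\epsilon_i=|\beta_i-r_m\alpha_i|$. All of the intersection numbers here are positive, being products of nef and big classes. By the definition of $r_m$ we have $\epsilon_0=0$. By Theorem \ref{N: facts}(3) it suffices to prove $\epsilon_{d-1}\leq\kappa_m$.

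Fix $1\leq i\leq d-1$ and let $S=L^{d-1-i}H_1\cdots H_{i-1}$, so that $L\cdot S=\gamma_{i-1}$ and $H_i\cdot S=\gamma_i$. By Theorem \ref{N: facts}(1) we may apply Lemma \ref{P: l1} to the form
$$\langle D,D'\rangle=\frac{D\cdot D'\cdot S}{L^2\cdot S}$$
with $H=H_i/\langle H_i,L\rangle$. Here
$$\langle A,L\rangle=\alpha_{i-1},\quad\langle B,L\rangle=\beta_{i-1},\quad\langle A,H\rangle=\alpha_i,\quad\langle B,H\rangle=\beta_i.$$
From (\ref{N: e1}) we get $t=\beta_{i-1}/\alpha_{i-1}\leq q$. From (\ref{N: e1}) and Theorem \ref{N: facts}(2) we get
$$\langle A,B\rangle\leq c_d\,A\cdot B\cdot L^{d-2}\leq c_d\,q\deg_2(f^m).$$
The lemma now gives $\alpha_i\leq2\alpha_{i-1}$ and $|\beta_i-t\alpha_i|\leq2^{-d}\kappa_m$. Therefore
$$\epsilon_i\leq|\beta_i-t\alpha_i|+\alpha_i|t-r_m|\leq2^{-d}\kappa_m+2\epsilon_{i-1}.$$
By induction $\epsilon_i\leq(2^i-1)2^{-d}\kappa_m$, which gives the result.
\end{proof}

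Let $K_m=\lceil\kappa_m\rceil+1$. For every $\delta>\sqrt{\la_2}$ we have
\begin{equation}
\label{P: e1}
K_m=O(\delta^m).
\end{equation}

\begin{corollary}
\label{P: c1}
For every $m$ there are an integer $k\geq1$ and nonzero polynomials $s_+$, $s_-$ of degree at most $2kK_m$ such that, on $\Cd$,
$$|u_{m+1}-r_mu_m|\leq K_mu+\frac1k\max\bigl\{-\log|s_+|,\,-\log|s_-|\bigr\}.$$
\end{corollary}

\begin{proof}
The sum of a pseudoeffective divisor and a big divisor is big, so the two $\mathbb Q$-divisors $K_mL\pm(L_{m+1}-r_mL_m)$ are big. For a suitable $k$, their $k$th multiples are integral and have nonzero sections $s_\pm$. After multiplying $s_\pm$ by small constants, (\ref{N: e2}) reads
$$\frac1k\log|s_\pm|\leq K_mu\pm(u_{m+1}-r_mu_m).$$
This gives the stated inequality. Adding the two estimates gives $\log|s_+s_-|\leq2kK_mu$, so $\deg s_++\deg s_-\leq2kK_m$.
\end{proof}

Having both signs is what bounds the degrees of $s_\pm$. The bound $2kK_m$ is much smaller than $k\deg(f^m)$ when $\la_2<\la_1^2$, and the next section depends on this.

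\section{The Gap Below the Top Rate}
\label{Sec: G}

Since $Df^{-1}$ has polynomial entries, we can fix $b\geq1$ such that
\begin{equation}
\label{G: e1}
\|Df^{-1}(w)\|\leq e^{bu(z)}\qquad\text{whenever }\|w-z\|\leq1.
\end{equation}
Set
$$W_n(z)=n^2+b\sum_{j=0}^nu_j(z).$$

\begin{lemma}
\label{G: l1}
Let $s$ be a nonzero polynomial of degree $D$. There are a constant $C_s$ and a set $E_s\subset\Cd$ of Hausdorff dimension at most $2d-2$ such that each $z\notin E_s$ satisfies
$$-\log|s(f^n(z))|\leq D\,W_n(z)+C_s$$
for all sufficiently large $n$.
\end{lemma}

\begin{proof}
We may assume $D\geq1$. Let $Z=\{s=0\}$, let $s_D$ be the homogeneous part of $s$ of degree $D$, and choose a unit vector $v$ with $s_D(v)\neq0$. For any $w\in\Cd$, the polynomial $t\mapsto s(w+tv)$ has leading coefficient $s_D(v)$, and each of its roots has modulus at least $\operatorname{dist}(w,Z)$. Hence
$$|s(w)|\geq|s_D(v)|\operatorname{dist}(w,Z)^D.$$
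So the inequality holds, with $C_s=-\log|s_D(v)|$, outside the set
$$E_s=\bigl\{z:\operatorname{dist}(f^n(z),Z)<e^{-W_n(z)}\text{ for infinitely many }n\bigr\}.$$

Suppose $w\in Z$ and $\|w-f^n(z)\|<e^{-W_n(z)}$. By (\ref{G: e1}) and induction on $i$,
$$\|f^{-i}(w)-f^{n-i}(z)\|\leq\exp\Bigl(-n^2-b\sum_{j=0}^{n-i}u_j(z)\Bigr)\leq1,\qquad 0\leq i\leq n.$$
Taking $i=n$, we see that $z$ lies within $\tau_n=e^{-n^2}$ of the hypersurface $Z_n=\{s\circ f^n=0\}$, whose degree is at most $Dq^n$.

Fix $R>0$. The $(2d-2)$-dimensional volume of $Z_n$ in the ball $B(0,R+2)$ is at most $C_RDq^n$. By Lelong's inequality, each ball of radius $\tau_n/2$ centered on $Z_n$ contains at least $c\,\tau_n^{2d-2}$ of the volume of $Z_n$, where $c>0$ depends only on $d$ (see \cite{Chi} for both facts). A maximal $\tau_n$-separated subset of $Z_n\cap B(0,R+1)$ therefore has $O(q^n\tau_n^{2-2d})$ points. The balls of radius $2\tau_n$ about these points cover all points of $B(0,R)$ within $\tau_n$ of $Z_n$. For every $\epsilon>0$,
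$$\sum_nq^n\tau_n^{2-2d}\,\tau_n^{2d-2+\epsilon}=\sum_nq^ne^{-\epsilon n^2}<\infty.$$
Thus $E_s\cap B(0,R)$ has zero $(2d-2+\epsilon)$-dimensional Hausdorff measure.
\end{proof}

\begin{theorem}[Main Theorem of Section \ref{Sec: G}]
\label{gap theorem}
Let $f$ be a polynomial automorphism of $\Cd$, $d\geq2$. There is a set $E$ of Hausdorff dimension at most $2d-2$ such that every $z\notin E$ with $\overline\ell(z)>\sqrt{\la_2}$ satisfies
$$\lim_{n\to\infty}\frac{u_{n+1}(z)}{u_n(z)}=\la_1.$$
In particular, for $z\notin E$ either $\ell(z)$ exists and equals $\la_1$, or $\overline\ell(z)\leq\sqrt{\la_2}$.
\end{theorem}

\begin{proof}
Let $E$ be the union of the countably many sets $E_{s_\pm}$, where $s_\pm$ are given by Corollary \ref{P: c1} for $m=0,1,2,\dots$. Fix $z\notin E$ and omit it from the notation. Evaluate Corollary \ref{P: c1} at $f^n(z)$ and apply Lemma \ref{G: l1}. Since $u_n\leq W_n$ and $W_n\to\infty$, we find that for each $m$,
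\begin{equation}
\label{G: e2}
|u_{n+m+1}-r_mu_{n+m}|\leq4K_mW_n\qquad\text{for all large }n.
\end{equation}

Suppose $\overline\ell(z)>\sqrt{\la_2}$, and choose $\delta$ and $\rho$ with
$$1\leq\sqrt{\la_2}<\delta<\rho<\overline\ell(z).$$
Let $M_n=\max_{0\leq j\leq n}\rho^{n-j}u_j$, so that $M_{n+1}=\max\{\rho M_n,u_{n+1}\}$. We have $M_n\geq\rho^n$ and $u_j\leq\rho^{j-n}M_n$ for $j\leq n$, and hence $W_n=O(M_n)$. Also $M_n\leq\rho^{-m}M_{n+m}$. Combining these with (\ref{P: e1}) and (\ref{G: e2}) gives
\begin{equation}
\label{G: e3}
\limsup_{n\to\infty}\frac{|u_{n+1}-r_mu_n|}{M_n}\leq\eta_m:=C(\delta/\rho)^m,
\end{equation}
with $C>0$ independent of $m$.

We claim that $M_n=u_n$ for all large $n$. Since $r_0\cdots r_{m-1}=\deg(f^m)$, we have $\limsup r_m\geq\la_1$, and $\la_1>\rho$ by (\ref{N: e3}). So we can fix $m$ with $r_m-2\eta_m>\rho$, and then $n_0$ such that $|u_{n+1}-r_mu_n|\leq2\eta_mM_n$ for $n\geq n_0$. If $n\geq n_0$ and $M_n=u_n$, then $u_{n+1}>\rho M_n$, so $M_{n+1}=u_{n+1}$. The sequence $\rho^{-n}u_n$ is unbounded, so $M_n=u_n$ does hold for some $n\geq n_0$. This proves the claim.

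Now (\ref{G: e3}) says that, for every $m$, the sequence $u_{n+1}/u_n$ is bounded and all of its limit points lie within $\eta_m$ of $r_m$. As $\eta_m\to0$, the sequences $u_{n+1}/u_n$ and $r_m$ converge to the same limit. That limit is $\lim(r_0\cdots r_{m-1})^{1/m}=\la_1$.
\end{proof}

\begin{example}
\label{G: ex1}
Let $f(x,y,t)=(y,\,x+y^2+ty^3,\,t)$ on $\C^3$. The degrees of the iterates of $f$, and of $f^{-1}$, satisfy the recursion $D_{n+1}=3D_n+1$. In dimension three $\deg_2(f^n)=\deg(f^{-n})$, so $\la_1=\la_2=3$. On the plane $t=0$ the map is a quadratic H\'enon map, and $\ell=2$ on a nonempty open subset of that plane. Since $\sqrt3<2<3$, the set $E$ must contain this subset, which has dimension $4=2d-2$.
\end{example}

\section{Automorphisms with Prescribed Escape Rates}
\label{Sec: E}

Fix integers $m_1,\dots,m_N\geq2$ and let $M$ be the largest of them. In the plane with coordinates $(x,y)$, consider the hyperbolas $xy=j$ for $j=1,\dots,N$. We would like a map which attracts points strongly to the end $x=\infty$ of the $j$th hyperbola, and which acts along it as $x\mapsto x^{m_j}$. A noninvertible polynomial map can do this, by overwriting first $y$ and then $x$.

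To make the process invertible we add two coordinates $a$ and $w$. The coordinate $a$ is kept very small. Instead of overwriting $y$ by $P(x,y)$, we replace it by $a+P(x,y)$ and store the old value of $y$ in $a$. This device is familiar from reversible computation \cite{Ben}. We then make $a$ small again, at the expense of $w$, using a polynomial matrix of determinant $1$ whose first row is very small. Such a matrix exists because, near the curves in question, the small quantity $y$ has an approximate polynomial inverse.

\subsection{Auxiliary Polynomials}

Let $\Gamma_j$ be the curve $y=jx^{-m_j}$, and set
$$\Delta_1=\prod_{j=1}^N\Bigl(1-\frac{x^{m_j}y}{j}\Bigr),\qquad\Delta_2=\prod_{j=1}^N\Bigl(1-\frac{xy}{j}\Bigr).$$
Thus $\Delta_1$ vanishes on each $\Gamma_j$, and $\Delta_2$ vanishes on each of the hyperbolas. Both are congruent to $1$ modulo $y$.

\begin{lemma}
\label{E: l1}
There are $P,Q_0\in\mathbb Q[x,y]$ such that, for $j=1,\dots,N$,
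\begin{enumerate}
\item $P(x,j/x)=jx^{-m_j}$, and
\item $Q_0(x,jx^{-m_j})=x^{m_j}+O(1)$ as $x\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_N$ be the Lagrange interpolation polynomials for the nodes $1,\dots,N$. Then
$$P(x,y)=\sum_{j=1}^Nj\,e_j(xy)\,(y/j)^{m_j}$$
satisfies (1).

For (2), let $F_j=\prod_{i\neq j}(1-x^{m_i}y/i)$. It vanishes on $\Gamma_i$ for $i\neq j$, and its restriction to $\Gamma_j$ is a nonzero Laurent polynomial $\varphi_j(x)$. Truncating the expansion of $x^{m_j}/\varphi_j(x)$ at infinity, we get a Laurent polynomial $\psi_j$ with $\psi_j\varphi_j=x^{m_j}+O(1)$. On $\Gamma_j$ we have $1/x=x^{m_j-1}y/j$, so $\psi_j$ is the restriction of some $\Psi_j\in\mathbb Q[x,y]$. Take $Q_0=\sum_j\Psi_jF_j$.
\end{proof}

Let $c$ be the largest of the degrees of $P$, $\Delta_1$ and $yQ_0$. Notice that $c>M$. The remaining integers are chosen in the following order:
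\begin{equation}
\label{E: e1}
T=2c+1,\qquad k=T+1,\qquad W=4k+1,\qquad K=W+Mk+MT+1.
\end{equation}
By Hermite interpolation there is $h\in\mathbb Q[s]$ with $h(0)=0$ and
$$h(s)=j+O(|s-j|^K)\quad\text{as }s\to j,\qquad j=1,\dots,N.$$
For $i=1,2$ define
$$Q=\frac{h(yQ_0)}{y},\qquad B_i=\bigl(1-(1-\Delta_i)^k\bigr)^K,\qquad D_i=\frac{1-B_i}{y^k}.$$
Here $Q$ is a polynomial because $h(0)=0$. Since $y$ divides $1-\Delta_i$, we have $B_i\equiv1$ modulo $y^k$, so $D_i$ is a polynomial too. Although $B_i$ and $D_i$ have large degree, their values are controlled near the curves. Wherever $|\Delta_i|\leq1$ and $y\neq0$,
\begin{equation}
\label{E: e2}
|B_i|\leq C|\Delta_i|^K\qquad\text{and}\qquad|D_i|\leq C|y|^{-k}.
\end{equation}

\subsection{The Automorphism}

Define four polynomial self-maps of $\C^4$ by
\begin{align*}
\sigma_1(x,y,a,w)&=\bigl(x,\;a+P(x,y),\;y,\;w\bigr),\\
\sigma_2(x,y,a,w)&=\bigl(a+Q(x,y),\;y,\;x,\;w\bigr),\\
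\tau_i(x,y,a,w)&=\bigl(x,\;y,\;y^ka+B_i(x,y)w,\;-a+D_i(x,y)w\bigr),\qquad i=1,2.
\end{align*}
Each $\sigma_i$ is a shear followed by a transposition of coordinates. Each $\tau_i$ fixes $(x,y)$ and acts on $(a,w)$ by the matrix
$$\left[\begin{matrix}y^k&B_i\\-1&D_i\end{matrix}\right],$$
whose determinant is $y^kD_i+B_i=1$. Hence
$$f=\tau_2\circ\sigma_2\circ\tau_1\circ\sigma_1$$
is a polynomial automorphism with rational coefficients and Jacobian $1$. For $R>1$ consider the nonempty open sets
$$V_j=\bigl\{|x|>R,\ \ |xy-j|<|x|^{-T},\ \ |a|<|x|^{-T},\ \ |w|<|x|^W\bigr\}.$$

\begin{proposition}
\label{E: p1}
If $R$ is large enough, then for each $j$ we have $f(V_j)\subset V_j$, and the first component of $f$ is $x^{m_j}\bigl(1+O(|x|^{-1})\bigr)$ on $V_j$.
\end{proposition}

\begin{proof}
Let $(x,y,a,w)\in V_j$, and write $m=m_j$ and $X=|x|$. The implied constants below depend on the polynomials and integers already chosen, but not on the point or on $R$, provided $R$ is large. We follow the point through the four maps.

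The map $\sigma_1$ sends it to $(x,y_1,y,w)$, where $y_1=a+P(x,y)$. For $|y|\leq1$, the $y$-derivative of a polynomial of degree at most $c$ is $O(X^c)$. Since $|y-j/x|<X^{-T}$, Lemma \ref{E: l1}(1) gives
$$y_1=jx^{-m}+O(X^{c-T}).$$
Apply the same bound on derivatives to $\Delta_1$ and to $yQ_0$. Using $T=2c+1$, $c>m$ and Lemma \ref{E: l1}(2), we obtain
\begin{equation}
\label{E: e3}
\begin{gathered}
y_1=jx^{-m}\bigl(1+O(X^{-1})\bigr),\qquad\Delta_1(x,y_1)=O(X^{-1}),\\
y_1Q_0(x,y_1)=j+O(X^{-1}).
\end{gathered}
\end{equation}

Next, $\tau_1$ produces $(x,y_1,a_1,w_1)$. By (\ref{E: e1}), (\ref{E: e2}) and (\ref{E: e3}),
\begin{align*}
a_1&=y_1^ky+B_1(x,y_1)w=O(X^{-mk})+O(X^{W-K})=O(X^{-mT-1}),\\
w_1&=-y+D_1(x,y_1)w=O(X^{mk+W}).
\end{align*}

Then $\sigma_2$ produces $(x_1,y_1,x,w_1)$, where $x_1=a_1+Q(x,y_1)$. By the choice of $h$ and the last estimate in (\ref{E: e3}),
\begin{equation}
\label{E: e4}
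x_1y_1=a_1y_1+h\bigl(y_1Q_0(x,y_1)\bigr)=j+O(X^{-mT-1}).
\end{equation}
It follows that $x_1=x^m\bigl(1+O(X^{-1})\bigr)$ and that $\Delta_2(x_1,y_1)=O(X^{-1})$.

Finally, $\tau_2$ produces $f(x,y,a,w)=(x_1,y_1,a_2,w_2)$, with
\begin{align*}
a_2&=y_1^kx+B_2(x_1,y_1)w_1=O(X^{1-mk})+O(X^{mk+W-K}),\\
w_2&=-x+D_2(x_1,y_1)w_1=O(X^{2mk+W}).
\end{align*}
Since $2\leq m\leq M$, the choices (\ref{E: e1}) give
$$1-mk\leq-mT-1,\qquad mk+W-K\leq-mT-1,\qquad2mk+W\leq mW-1.$$
The last of these holds because $(m-1)(4k+1)\geq2mk+1$. Together with (\ref{E: e4}) and $|x_1|\sim X^m$, they show that each of
$$|x_1y_1-j|\,|x_1|^T,\qquad|a_2|\,|x_1|^T,\qquad|w_2|\,|x_1|^{-W}$$
is $O(X^{-1})$. For large $R$ all three are less than $1$, and $|x_1|>X>R$. So the image lies in $V_j$.
\end{proof}

\begin{theorem}[Main Theorem]
\label{main theorem}
Let $d\geq4$ and let $m_1,\dots,m_N\geq2$ be integers. There are a polynomial automorphism of $\Cd$, with rational coefficients and Jacobian $1$, and nonempty open sets $V_1,\dots,V_N$, such that every point of $V_j$ has escape rate $m_j$.
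\end{theorem}

\begin{proof}
Let $d=4$ and take $f$ and $V_j$ as above. Let $z\in V_j$, and let $x_n$ be the first coordinate of $f^n(z)$. Increasing $R$, we may assume by Proposition \ref{E: p1} that $\log R\geq2$ and
$$\bigl|\log|x_{n+1}|-m_j\log|x_n|\bigr|\leq1\qquad\text{for all }n.$$
Hence $m_j^{-n}\log|x_n|$ converges, and its limit is at least $\log R-1>0$. On $V_j$ we have $|x|\leq\|(x,y,a,w)\|\leq C|x|^W$. So $u_n(z)/m_j^n$ is bounded above and below by positive constants, and $\ell(z)=m_j$. For $d>4$, take the product of $f$ with the identity map of $\C^{d-4}$.
\end{proof}

\begin{corollary}
\label{main corollary}
Let $d\geq4$. The number of escape rates that a polynomial automorphism of $\Cd$ takes on nonempty open sets is not bounded in terms of $d$. Moreover, there is a polynomial automorphism of $\Cd$ whose escape rate on some nonempty open set is a constant not belonging to $\{1,\mu_1,\dots,\mu_d\}$.
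\end{corollary}

\begin{proof}
The first statement is immediate. For the second, prescribe $d+1$ distinct integers greater than $1$. At least one of them differs from every $\mu_i$.
\end{proof}

\section{Remaining Cases}

The two theorems describe different ranges of speeds. Above $\sqrt{\la_2}$ the only rate taken on a set of positive measure is $\la_1$, so in Theorem \ref{main theorem} every $m_j$ other than $\la_1$ is at most $\sqrt{\la_2}$. Below that threshold there can be any finite number of rates.

Three things are not decided here. First, our construction needs both auxiliary coordinates, and we do not know whether Corollary \ref{main corollary} holds for $d=3$. Second, we do not know whether $\sqrt{\la_2}=\sqrt{\mu_1\mu_2}$ can be replaced by $\max\{1,\mu_2\}$ in Theorem \ref{gap theorem}, and that theorem gives no information when $\la_2=\la_1^2$. Third, we have not shown that the escape rate exists at almost every point where $\overline\ell\leq\sqrt{\la_2}$.

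\end{document}
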